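# A short proof that shifted inverse curvature flows become round

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wei and Zhou proved that horo-convex hypersurfaces of hyperbolic space become round under shifted inverse curvature flows with power $0<p\le1$. We give a short proof of their existence and convergence theorems. One monotone quantity, obtained by reflection, gives both the gradient estimate and the roundness. The proof also gives the endpoint of their convergence rate, and roundness for every $p>0$ when the curvature function is concave and vanishes on the boundary of the positive cone.

## 1. The theorem

Let $n\ge2$, and let $\Sigma_0\subset\mathbb H^{n+1}$ be a smooth, closed, connected hypersurface. Assume it is *horo-convex*, meaning that its principal curvatures $\lambda_i$ satisfy $\kappa_i:=\lambda_i-1>0$. It then bounds an open convex domain $\Omega_0$ [dCW].

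Let $f$ be a smooth, positive, symmetric, 1-homogeneous function on $\Gamma_+=(0,\infty)^n$ with $f_i:=\partial f/\partial\kappa_i>0$. Put $f_*(\kappa)=1/f(\kappa_1^{-1},\dots,\kappa_n^{-1})$. With $\nu$ the outer unit normal, the shifted inverse curvature flow is
$$\partial_tX=V\nu,\qquad V=F^{-p},\qquad F=f(\kappa).\tag{1}$$
We normalize $f(1,\dots,1)=1$. The normalization in [WWZ] differs only by a constant rescaling of time.

A sphere of radius $r$ has $\kappa_i=1/Q(r)$, where $Q(r)=(e^{2r}-1)/2$. The radius of a spherical solution therefore satisfies $\theta'=Q(\theta)^p$ and becomes infinite in finite time. For $o\in\Omega_0$, let $u_o(\cdot,t):\mathbb S^n\to\mathbb R$ be the radial function of $\Sigma_t$ about $o$.

**Theorem.** *Assume one of the following.*

- *(a) $p>0$, and $f$ is concave and vanishes on $\partial\Gamma_+$.*
- *(b) $0<p\le1$, and $f$ and $f_*$ are concave.*
- *(c) $0<p\le1$, and $f_*$ is concave and vanishes on $\partial\Gamma_+$.*
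- *(d) $0<p\le1$ and $n=2$.*

*Then (1) has a smooth horo-convex solution on a maximal finite interval $[0,T^*)$. Let $\theta(t)$ be the radius of the spherical solution that becomes infinite at $T^*$, and write $Q=Q(\theta(t))$.*

*(i) For every $o\in\Omega_0$ and every $m$,*
$$\|u_o-\theta\|_{C^m(\mathbb S^n)}\le C_m,\qquad C^{-1}\le Q\kappa_i\le C.$$
*In particular, $u_o\to\infty$ and $u_o/\theta\to1$ smoothly.*

*(ii) There is a point $y\in\Omega_0$ such that*
$$|u_y-\theta|+|Q\kappa_i-1|\le C\,Q^{-(1+2/n)p}.$$
*The same bound therefore holds for the Hausdorff distance between $\Sigma_t$ and the sphere of radius $\theta(t)$ about $y$.*

Constants may depend on $n,p,f,\Sigma_0$ and $o$, but not on $t$. We write $A\asymp B$ for $cB\le A\le CB$ with such positive constants.

### Previous results and what is new

The best previous results, and the only previous proof we know, are due to Wang, Wei and Zhou [WWZ, Theorems 1.2 and 1.3]. They proved existence and (i) in all four cases. They proved the estimate in (ii) for $p\le1$, with any exponent $\beta<(1+2/n)p$. For the unshifted inverse mean curvature flow, roundness can fail [HW].

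The proof in [WWZ] uses four pinching arguments, and then repeats each to make the pinching decay. It applies a stability theorem of Leichtweiß in the Poincaré ball, and tracks the centres of the approximating spheres. We simplify this in three ways.

1. Roundness follows from the equality case of the monotonicity that already gives the gradient estimate. No decay of pinching, stability theorem or moving centre is needed.
2. One pinching computation suffices. Both speed bounds come from one identity, and the same estimates give maximal existence and the asymptotic bounds.
3. We linearize in a variable in which spheres lie in a fixed linear subspace. The rate then follows from one energy estimate and an ODE.

The range $p>1$ in (ii) and the endpoint exponent are, to our knowledge, new.

The ideas we use have the following sources. The horospherical support function comes from [EGM, ACW]. Gradient estimates by reflection go back to [Y, BSY, CG]; for hyperbolic space see also [WWZ, BEM]. Andrews and Wei [AW] applied reflection and the strong maximum principle to limits of constrained flows. Lemma 3 follows [A1, W, WWZ]. Our test functions for the speed, and the use of linearization, adapt those of [WWZ]. All of these steps are proved below.

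### Standard tools

We use the structure equations of hypersurfaces, short-time existence, linear parabolic theory [L], and two general facts.

**(M)** The function $f$ defines a smooth function $F$ on positive definite symmetric matrices, which is concave if $f$ is. At $\operatorname{diag}(\kappa)$,
$$\ddot F(B,B)=\sum_{k,l}f_{kl}B_{kk}B_{ll}+2\sum_{k<l}\frac{f_k-f_l}{\kappa_k-\kappa_l}B_{kl}^2,$$
with the quotients read as limits at repeated eigenvalues [A1]. Likewise $f_*$ defines $F_*(A)=1/F(A^{-1})$.

**(R)** Let $U$ be a smooth solution of $\partial_\theta U=\mathcal F(D^2U,DU,U,e^{-2\theta})$ on $\mathbb S^n\times[\theta_0,\theta_1)$, where $\theta_1\le\infty$. Suppose $\mathcal F$ is smooth and strictly elliptic on a domain that is convex in the first variable, and that its arguments stay in a compact subset of that domain. If $\mathcal F$ is concave or convex in $D^2U$ [K], or if $n=2$ [A2, Theorem 5], then $U$ has uniform $C^{2,\alpha}$ bounds. By Schauder theory, all its derivatives are then uniformly bounded.

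## 2. The support function

View $\mathbb H^{n+1}$ as the upper hyperboloid $\langle X,X\rangle=-1$ in $\mathbb R^{n+1,1}$, with origin $o=(0,1)$. Write $X=(x,\chi)$, so that $\chi=\cosh u$ with $u=d(o,X)$. Let $h$ be the Weingarten map minus the identity, with eigenvalues $\kappa_1\le\dots\le\kappa_n$. We write $g,\nabla$ for the metric and connection of the hypersurface $\Sigma$, and $D$ for the connection of $\mathbb S^n$.

The vector $N=X-\nu$ lies in the future light cone $\mathcal C$, and
$$N=\frac{(z,1)}{\varphi},\qquad dN=-dX\circ h,\tag{2}$$
where the first equation defines $z\in\mathbb S^n$ and $\varphi=e^s>0$. Hence $|dz|^2=\varphi^2g(h\cdot,h\cdot)$. So $z:\Sigma\to\mathbb S^n$ is a covering map, and is a diffeomorphism because $n\ge2$. We use $z$ as a parameter.

The identities $\langle X,N\rangle=-1$, $\langle dX,N\rangle=0$ and $\langle X,X\rangle=-1$ give
$$\varphi=-\langle X,(z,1)\rangle,\qquad x=(\chi-\varphi)z-D\varphi,\qquad \chi=\frac{\varphi^2+|D\varphi|^2+1}{2\varphi}.\tag{3}$$
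The last coordinate of $\nu$ is $\chi-\varphi^{-1}$. Decomposing $o$ along $X$, $\nu$ and $T\Sigma$ gives
$$|\nabla\chi|^2=\chi^2-1-(\chi-\varphi^{-1})^2=|Ds|^2.\tag{4}$$
Comparing the components tangent to $\mathbb S^n$ in $dX=-dN\circ h^{-1}$, we find
$$h^{-1}=\tfrac12(S[\varphi]-I),\qquad S[\varphi]:=2\varphi D^2\varphi+(\varphi^2-|D\varphi|^2)I.$$
By the first identity in (3), the flow at fixed $z$ is
$$\partial_t\varphi=\varphi V=\varphi\,F_*\big(\tfrac12(S[\varphi]-I)\big)^p.\tag{5}$$
The difference of two solutions satisfies a linear homogeneous parabolic equation with smooth coefficients. To see this, integrate the derivative of $F_*^p$ along the segment joining its two positive definite arguments.

Extend $\varphi$ to a 1-homogeneous function on $\mathcal C$. If $\Omega$ is the enclosed domain, then
$$\varphi(\zeta)=\max_{X\in\overline\Omega}\,(-\langle X,\zeta\rangle).\tag{6}$$
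Indeed, $-\langle\cdot,\zeta\rangle$ has no critical point on $\mathbb H^{n+1}$. At its maximum over $\overline\Omega$, its gradient is thus a positive multiple of $\nu$, which says that $\zeta$ is a multiple of $N$.

So $\varphi:\mathcal C\to\mathbb R$ does not depend on the origin, and composing with an isometry takes solutions of (5) to solutions. We take $o\in\Omega_0$. Then (5) and (6) give $s\ge\min s(\cdot,0)>0$.

## 3. A monotone quantity

Let $\varphi$ be any smooth, positive, 1-homogeneous function on $\mathcal C$, and let $y\in\mathbb H^{n+1}$. In coordinates with $y=(0,1)$, write $\varphi(z,1)=e^{s(z)}$ and define
$$M_y(\varphi)=\sup_{z\ne z'}\frac{2\sinh\frac12\big(s(z)-s(z')\big)}{|z-z'|}.$$
This number is finite and at least $\max|Ds|$. It is continuous under $C^1$ convergence, and is unchanged when $\varphi$ is multiplied by a positive constant.

For a unit spacelike vector $\omega$, define a reflection, a spherical cap and a difference by
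$$\rho_\omega\zeta=\zeta-2\langle\zeta,\omega\rangle\omega,\qquad K_\omega=\{z:\langle(z,1),\omega\rangle>0\},\qquad \psi_\omega[\varphi]=\varphi\circ\rho_\omega-\varphi.$$

**Lemma 1.** *We have $M_y(\varphi)\le m$ if and only if $\psi_\omega[\varphi]\ge0$ on $K_\omega$ for every $\omega$ with $\langle y,\omega\rangle=m$. The flow preserves each inequality $\psi_\omega\ge0$ on $K_\omega$. Hence $M_y$ is nonincreasing along the flow, for every $y$.*

*Proof.* The relation $\rho_\omega(z,1)=e^r(z',1)$ is a bijection between pairs $(z,\omega)$ with $z\in K_\omega$ and triples $(z,z',r)$ with $z\ne z'$ and $r\in\mathbb R$. Explicitly,
$$\omega=\frac{(z,1)-e^r(z',1)}{e^{r/2}|z-z'|},\qquad\text{so}\qquad\langle y,\omega\rangle=\frac{2\sinh(r/2)}{|z-z'|}.$$
Also, $\psi_\omega(z)\ge0$ means exactly that $s(z)-s(z')\le r$. This proves the first claim.

Along the flow, $\psi_\omega$ is a difference of two solutions and vanishes on $\partial K_\omega$. The maximum principle gives the second claim. ∎

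Let $[0,T^*)$ be the maximal interval on which a smooth horo-convex solution exists.

**Lemma 2.** *There is a spherical solution $\theta$, becoming infinite at a finite time $T_1\ge T^*$, such that $\min s\le\theta\le\max s$ on $[0,T^*)$. Moreover,*
$$|Ds|\le C,\qquad \chi\asymp\varphi\asymp e^\theta,\qquad Q(\theta)\asymp e^{2\theta}.\tag{7}$$

*Proof.* Let $\mathcal T(r)=\int_r^\infty Q(\rho)^{-p}d\rho$, the lifetime of a sphere of radius $r$. By (5), $\partial_ts\le Q(s)^p$ at a spatial maximum of $s$, and the reverse holds at a minimum. The nonempty compact intervals
$$\big[\,t+\mathcal T(\max s),\ t+\mathcal T(\min s)\,\big]$$
are therefore nested. Take a common point $T_1$, and define $\theta$ by $t+\mathcal T(\theta)=T_1$.

Lemma 1 gives $|Ds|\le M_o(\varphi(\cdot,0))$, so $|s-\theta|\le C$. The remaining bounds follow from (3) and $\theta\ge\min s(\cdot,0)>0$. ∎

We use this $\theta$ from now on, and show in §5 that $T_1=T^*$.

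## 4. Curvature estimates

In this section we use the normal parametrization (1), and an orthonormal frame that diagonalizes $h$ at the point considered. Put
$$a_k=\frac{pV}{F}f_k,\qquad \Box=\partial_t-\sum_ka_k\nabla_k\nabla_k,\qquad K_{ik}=\lambda_i\lambda_k-1\ge\kappa_i.$$
Note that $\sum a_k\kappa_k=pV$ and $\kappa_1\le F\le\kappa_n$. The variation formula, the Simons identity and the Gauss formula are
$$\partial_th=-\nabla^2V-V(h^2+2h),$$
$$\nabla_i\nabla_ih_{kk}-\nabla_k\nabla_kh_{ii}=K_{ik}(\kappa_k-\kappa_i),\qquad \nabla_i\nabla_jX=g_{ij}N-h_{ij}\nu.$$
By the chain rule, they give
$$\Box V=V\Big(\sum a_k\kappa_k^2+2pV\Big),\tag{8}$$
$$\Box F=-\frac{p+1}F\sum a_k(\nabla_kF)^2-V\Big(\sum f_k\kappa_k^2+2F\Big),\tag{9}$$
$$\Box h^i_i=\frac{pV}F\Big[\ddot F(\nabla_ih,\nabla_ih)-\frac{p+1}F(\nabla_iF)^2\Big]+\sum_ka_kK_{ik}(\kappa_k-\kappa_i)-V\kappa_i(\kappa_i+2),\tag{10}$$
$$\Box\chi=(p+1)V(\chi-\varphi^{-1})-\varphi^{-1}\sum a_k.\tag{11}$$
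There is no sum over $i$ in (10).

**Lemma 3.** *In cases (b), (c) and (d), $\kappa_1/F\ge\min_{\Sigma_0}\kappa_1/F$. In cases (c) and (d), $\kappa_n\le C\kappa_1$.*

*Proof.* Fix $0<\alpha<\min_{\Sigma_0}\kappa_1/F$. Suppose that $T=h-\alpha FI$ first acquires a null vector $e_1$ at some point and positive time. There $\kappa_1=\alpha F<F\le\kappa_n$ and $\partial_tT^1_1\le0$.

In a parallel frame along the geodesic with direction $e_k$ and parameter $\tau$, the function $T(e_1+\tau Y,e_1+\tau Y)$ has a minimum at $\tau=0$. Thus
$$\nabla_k\nabla_kT_{11}+4\nabla_kT(e_1,Y)+2T(Y,Y)\ge0\quad\text{for every }Y.$$
Put $B=\nabla_1h$, so that $B_{kl}=\nabla_kh_{1l}$ by the Codazzi equation. Taking $Y\in\ker T$ shows that $B_{11}=\alpha\nabla_1F$, and that $B_{kl}=0$ whenever $l>1$ and $\kappa_l=\kappa_1$. Optimizing over the other components of $Y$ gives
$$\nabla_k\nabla_kT_{11}\ge2\sum_{l:\,\kappa_l>\kappa_1}\frac{B_{kl}^2}{\kappa_l-\kappa_1}.$$
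Combining this with (9) and (10), we obtain
$$\partial_tT_1^1\ge\frac{pV}F\Big[\mathcal G-(p+1)(1-\alpha f_1)\frac{(\nabla_1F)^2}F\Big]+\sum_k(a_kK_{1k}+\alpha Vf_k\kappa_k)(\kappa_k-\kappa_1),$$
where
$$\mathcal G=\ddot F(B,B)+2\sum_k\sum_{l:\,\kappa_l>\kappa_1}\frac{f_kB_{kl}^2}{\kappa_l-\kappa_1}.$$
The sum outside the bracket is strictly positive. Since $p\le1$ and $\alpha f_1=f_1\kappa_1/F\le1$, we have a contradiction once we prove
$$\mathcal G\ge2(1-\alpha f_1)(\nabla_1F)^2/F.\tag{12}$$

By (M), an entry $B_{1l}$ with $\kappa_l>\kappa_1$ contributes $2f_lB_{1l}^2/(\kappa_l-\kappa_1)\ge0$ to $\mathcal G$. It does not affect $\nabla_1F=\sum f_kB_{kk}$. So in proving (12) we may set $B_{1l}=B_{l1}=0$ for all $l>1$. We claim that then
$$\ddot F(B,B)+2\sum_{k,l}\frac{f_kB_{kl}^2}{\kappa_l}\ge\frac{2(\nabla_1F)^2}F.\tag{13}$$
If $f_*$ is concave, (13) says that $\tau\mapsto F_*(h^{-1}-\tau h^{-1}Bh^{-1})$ has nonpositive second derivative at $0$. If $n=2$, then $B$ is diagonal, and $B_{11}=\alpha\nabla_1F$ together with Euler's relation forces $B=(\nabla_1F/F)h$. In that case (13) is an equality, by homogeneity.

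The only term of the sum in (13) with $\kappa_l=\kappa_1$ is $2f_1B_{11}^2/\kappa_1=2\alpha f_1(\nabla_1F)^2/F$. Each other term is at most the corresponding term of $\mathcal G$. This proves (12), and hence the first assertion.

In case (c), we now have $f_*(1,\kappa_1/\kappa_2,\dots,\kappa_1/\kappa_n)=\kappa_1/F\ge c$. Since $f_*$ vanishes on $\partial\Gamma_+$, compactness of $[0,1]^n$ bounds $\kappa_1/\kappa_n$ below. In case (d), $F/\kappa_1=f(1,\kappa_2/\kappa_1)$ is strictly increasing in $\kappa_2/\kappa_1$, so this ratio never exceeds its initial maximum. ∎

If $f$ is concave, then $\sum f_k\ge f(1,\dots,1)=1$. In cases (c) and (d), $\sum f_k\ge F/\kappa_n\ge c$. So in all cases
$$\sum a_k\ge cV/F.\tag{14}$$

**Proposition 4.** *On $[0,T^*)$ we have $\kappa_i\asymp e^{-2\theta}$.*

*Proof.* For a constant $b$, let $P=\log V-2p\theta+be^{-\theta}\chi$. By (7), the last term is bounded and $\theta'\asymp e^{2p\theta}$. By (8) and (11),
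$$\begin{aligned}\Box P={}&\sum a_k\kappa_k^2+2pV+\sum a_k(\nabla_k\log V)^2-2p\theta'\\&+be^{-\theta}\Big[(p+1)V(\chi-\varphi^{-1})-\chi\theta'-\varphi^{-1}\sum a_k\Big].\end{aligned}\tag{15}$$
Extrema below are taken over $\Sigma\times[0,t_1]$, with $t_1<T^*$ arbitrary. We need only consider those attained at positive times.

*Step 1: $F\le Ce^{-2\theta}$.* Choose $b<0$ with $|b|e^{-\theta}\chi\ge4p$. At a minimum of $P$, dropping nonnegative terms in (15) gives
$$0\ge-2p\theta'+|b|e^{-\theta}\chi\,\big(\theta'-(p+1)V\big).$$
So $(p+1)V\ge\theta'/2$ there. Hence $P\ge-C$ everywhere, which means $V\ge c\theta'$ and $F\le Ce^{-2\theta}$.

*Step 2: $\kappa_n\le Ce^{-2\theta}$.* In cases (c) and (d), this follows from Lemma 3 and Step 1. Otherwise $f$ is concave, so $\ddot F\le0$ and $\sum a_k\ge pV/F$. At a maximum of $e^{2\theta}\kappa_n$, (10) gives
$$-2\theta'\kappa_n\le\Box h^n_n\le\kappa_n\sum a_k(\kappa_k-\kappa_n)\le pV\kappa_n(1-\kappa_n/F).$$
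By Step 1, $\kappa_n\le CF\le Ce^{-2\theta}$ at that point, as required.

*Step 3: $F\ge ce^{-2\theta}$.* Take $0<b\le1$. At a maximum of $P$, (4) and (7) give $|\nabla\log V|=be^{-\theta}|\nabla\chi|\le Cbe^{-\theta}$. Step 2 gives $\sum a_k\kappa_k^2\le pV\kappa_n\le CV$. Hence (15) yields
$$0\le CV+(Cb^2-cb)\,e^{-2\theta}\sum a_k,$$
with $c,C$ independent of $b$. Fix $b$ small. By (14), $F\ge ce^{-2\theta}$ at this point. Hence $P\le C$ everywhere, as required.

*Step 4: $\kappa_1\ge cF$.* In cases (b), (c) and (d), this is Lemma 3. In case (a), Steps 2 and 3 give $f(\kappa/\kappa_n)\ge c$. Since $f$ vanishes on $\partial\Gamma_+$, it follows that $\kappa_1\ge c\kappa_n\ge cF$. ∎

## 5. Regularity and proof of (i)

Use $\theta$ as the time variable, and put $\varepsilon=e^{-2\theta}$ and $w=e^{-\theta}\varphi$. Equation (5) becomes
$$\partial_\theta w=\mathcal N(w):=w\Big[F_*\Big(\frac{S[w]-\varepsilon I}{1-\varepsilon}\Big)^p-1\Big].\tag{16}$$
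The argument of $F_*$ is $(Qh)^{-1}\asymp I$. Together with (7), this shows that $w\asymp1$ and that $w$ is bounded in $C^2$. In cases (b) and (c), $F_*^p$ is concave, and in case (d), $n=2$. So in these cases (R) bounds all derivatives of $w$.

For case (a), and to state the result in terms of $u$, write $X=(\sinh u\,\xi,\cosh u)$ with $u=u(\xi,t)$. Put
$$U=u-\theta,\qquad v^2=1+\frac{|Du|^2}{\sinh^2u},\qquad\gamma=I+\frac{Du\otimes Du}{\sinh^2u}.$$
By (7), $U$ is bounded, and $u\ge c>0$ because the flow expands. The last coordinate of $\nu$ is $\sinh u/v=\chi-\varphi^{-1}\ge c\chi$, so $v\le C$. Hence $|Du|=v|\nabla\chi|\le C$.

The usual formulas for a radial graph read $\partial_\theta U=vF(Qh)^{-p}-1$ and
$$Qh=\frac{Q}{v\sinh^2u}\Big[\frac{1-|Du|^2}{\coth u+v}\,I-\gamma^{-1}\big(D^2u-\coth u\,Du\otimes Du\big)\Big].\tag{17}$$
This is affine in $D^2U$. Since $e^{-2u}=\varepsilon e^{-2U}$, its coefficients are smooth in $(DU,U,\varepsilon)$ up to $\varepsilon=0$, and the factor in front is $\asymp1$. Proposition 4 therefore bounds $U$ in $C^2$. In case (a), $F^{-p}$ is convex, so (R) bounds all derivatives of $U$.

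It remains to pass between $w$ and $U$. We have
$$|dz|^2=\varphi^2g(h\cdot,h\cdot)\asymp e^{-2\theta}g\asymp|d\xi|^2,$$
so the change of parameter $\xi\leftrightarrow z$ is uniformly bi-Lipschitz.

- If $w$ is bounded in every $C^m$, then so is $e^{-\theta}X$, by (3). So are $\xi=x/|x|$ and $e^U=e^{-\theta}(\chi+|x|)$, as functions of $z$.
- If $U$ is bounded in every $C^m$, then so are $e^{-\theta}X$ and $e^{2\theta}h$, by (17). By (2), so is $e^\theta N=(z,1)/w$, as a function of $\xi$.

By the inverse function theorem, both $w$ and $U$ are bounded in every $C^m$ in all four cases.

If $T^*<T_1$, these estimates give a smooth horo-convex limit at $T^*$, from which the flow continues. Hence $T^*=T_1$. This proves existence and (i).

## 6. Roundness

Choose $\theta_j\to\infty$ such that $w(\cdot,\theta_j+\tau)$ converges smoothly, for $|\tau|\le1$, to a positive function $\bar w(\cdot,\tau)$. Put $w_0=\bar w(\cdot,0)$. Both $\bar w$ and its reflections $\bar w\circ\rho_\omega$ solve (16) with $\varepsilon=0$. By Proposition 4, this limit equation is still uniformly parabolic.

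To choose the centre, consider
$$J(Y)=\max_{\zeta\in\mathcal C}\frac{-\langle Y,\zeta\rangle}{w_0(\zeta)}.$$
This function is convex and positively 1-homogeneous on $\mathbb R^{n+1,1}$. On $\mathbb H^{n+1}$ it is positive and proper, so it has a minimum point $y\in\mathbb H^{n+1}$.

By Lemma 1, $M_y(\varphi(\cdot,t))$ decreases to a limit $m\ge0$. By scale invariance and continuity,
$$M_y(\bar w(\cdot,\tau))=m\quad\text{for all }|\tau|\le1.$$

*Step 1: some $\omega$ with $\langle y,\omega\rangle=m$ satisfies $w_0\circ\rho_\omega=w_0$.* Suppose not. For each $\omega$ with $\langle y,\omega\rangle=m$, the function $\psi_\omega[\bar w]$ is nonnegative on $K_\omega\times[-1,1]$ by Lemma 1. It solves a linear parabolic equation, and is not identically zero on $K_\omega$ at $\tau=0$. By the strong maximum principle and Hopf's lemma,
$$\frac{\psi_\omega[w_0](z)}{\langle(z,1),\omega\rangle}>0\quad\text{on }\overline{K_\omega}.$$
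Here the quotient extends smoothly in $(z,\omega)$ across $\partial K_\omega$, where the numerator vanishes and the denominator has a simple zero.

The unit spacelike vectors with $\langle y,\omega\rangle=m$ form a compact set. So the inequality persists when $\langle y,\omega\rangle=m'$, for some $m'<m$. Lemma 1 then gives $M_y(w_0)\le m'$, a contradiction.

*Step 2: $m=0$.* For this $\omega$ we have $J(\rho_\omega y)=J(y)$. The midpoint $y'=\frac12(y+\rho_\omega y)=y-m\omega$ satisfies $\langle y',y'\rangle=-(1+m^2)$. By minimality and convexity,
$$J(y)\le J\Big(\frac{y'}{\sqrt{1+m^2}}\Big)\le\frac{J(y)}{\sqrt{1+m^2}}.$$
Hence $m=0$. In particular, $w_0$ is a positive multiple of $-\langle y,\cdot\rangle$.

*Step 3: $y\in\Omega_0$.* The inner parallel hypersurface of $\Sigma_0$ at a small distance $d$ is horo-convex and bounds a compact convex set $\Omega'\subset\Omega_0$. Its null vector is $e^dN$, so its support function is $e^{-d}\varphi(\cdot,0)$.

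Suppose $\langle\cdot,\omega\rangle\ge0$ on $\Omega'$. Then (6) gives $\psi_\omega\ge0$ on $K_\omega$ at $t=0$. By Lemma 1 the same holds for $w_0$, which means $\langle y,\omega\rangle\ge0$. So $y$ lies in every closed half-space containing $\Omega'$, and hence in $\Omega'$.

Now take $y$ as the origin. Sections 3–5 apply with the same $\theta$, since $\theta$ is determined by $T^*$. Lemma 2 gives $|s-\theta|\le\pi M_y(\varphi)\to0$. With the bounds of §5, we conclude that
$$w\to1\quad\text{in }C^\infty(\mathbb S^n).\tag{18}$$

## 7. The rate

Let $\Lambda=2p(1+2/n)$, let $\|\cdot\|$ be the $L^2(\mathbb S^n)$ norm, and let primes now denote $d/d\theta$. It suffices to consider large $\theta$. Write
$$w=\ell+\eta,\qquad \ell=\ell_0+\ell_1\cdot z,$$
where $\eta$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. Then $\|D\eta\|^2\ge2(n+1)\|\eta\|^2$.

Direct substitution gives $S[\ell]=qI$, with $q=\ell_0^2-|\ell_1|^2$. Hence, exactly,
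$$\mathcal N(\ell)=\mu\ell,\qquad\mu=\Big(\frac{q-\varepsilon}{1-\varepsilon}\Big)^p-1.$$
The linearization of $\mathcal N$ at $w=1$, $\varepsilon=0$ is $\frac{2p}n(\Delta+n)$. Integrating the derivative of $\mathcal N$ along the segment from $\ell$ to $w$ gives
$$\partial_\theta w=\mu\ell+\frac{2p}n(\Delta+n)\eta+E\eta.\tag{19}$$
Here $E$ is a linear second-order operator whose coefficients have $C^2$ norm at most $C\delta$, where $\delta=\varepsilon+\|w-1\|_{C^4}$. By (18), $\delta\to0$.

Multiply (19) by $\eta$ and integrate by parts. The term $\mu\ell$ drops out, and
$$\tfrac12(\|\eta\|^2)'\le2p\|\eta\|^2-\Big(\frac{2p}n-C\delta\Big)\|D\eta\|^2\le-(\Lambda-C\delta)\|\eta\|^2.\tag{20}$$

**Claim.** *If $\|\eta\|=O(e^{-\sigma\theta})$ for some $\sigma>0$, then $\|w-1\|_{C^k}=O(e^{-\sigma\theta})$ for every $k$.*

*Proof.* Project (19) onto degrees $0$ and $1$, integrating by parts twice in the term $E\eta$. This gives
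$$\ell'=\mu\ell+O(\|\eta\|),\qquad q'=2\mu q+O(\|\eta\|).$$
Since $\mu$ has the sign of $q-1$, we have $|q-1|'\ge-C\|\eta\|$ almost everywhere. As $q\to1$, integrating to infinity gives $|q-1|=O(e^{-\sigma\theta})$. So $\mu$ and $\ell'$ are $O(e^{-\sigma\theta})$. Since $\ell\to1$, a second integration gives the same bound for $\ell-1$, and hence for $\|w-1\|$.

Finally, $w$ and $1$ both solve (16). So $w-1$ solves a linear homogeneous uniformly parabolic equation whose coefficients have bounded derivatives of all orders. Interior estimates on $[\theta-1,\theta]$ turn the $L^2$ bound into $C^k$ bounds. ∎

Since $\delta\to0$, (20) lets us apply the claim with $\sigma=\Lambda/2$. It follows that $\int^\infty\delta\,d\theta<\infty$. Now (20) gives $\|\eta\|=O(e^{-\Lambda\theta})$, and the claim gives
$$\|w-1\|_{C^2}\le Ce^{-\Lambda\theta}\le CQ^{-(1+2/n)p}.$$
This bounds $|Q\kappa_i-1|$, because $(Qh)^{-1}=(S[w]-\varepsilon I)/(1-\varepsilon)$.

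At a maximum or minimum of $u_y$ the normal is radial, so $\varphi^{-1}=\cosh u_y-\sinh u_y$, that is, $s=u_y$. Therefore
$$\max|u_y-\theta|\le\max|s-\theta|=\max|\log w|\le CQ^{-(1+2/n)p}.$$
This proves (ii) and completes the proof of the theorem. ∎

## References

[A1] B. Andrews, Pinching estimates and motion of hypersurfaces by curvature functions, *J. Reine Angew. Math.* 608 (2007), 17–33.

[A2] B. Andrews, Fully nonlinear parabolic equations in two space variables, arXiv:math/0402235.

[ACW] B. Andrews, X. Chen and Y. Wei, Volume preserving flow and Alexandrov–Fenchel type inequalities in hyperbolic space, *J. Eur. Math. Soc.* 23 (2021), 2467–2509.

[AW] B. Andrews and Y. Wei, Quermassintegral preserving curvature flow in hyperbolic space, *Geom. Funct. Anal.* 28 (2018), 1183–1208.

[BEM] T. Bourni, J. M. Espinar and A. Mishra, Aleksandrov reflection for geometric flows in hyperbolic spaces, arXiv:2602.12186.

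[BSY] J. Bartz, M. Struwe and R. Ye, A new approach to the Ricci flow on $S^2$, *Ann. Scuola Norm. Sup. Pisa* 21 (1994), 475–482.

[CG] B. Chow and R. Gulliver, Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball, *Calc. Var. PDE* 4 (1996), 249–264.

[dCW] M. do Carmo and F. Warner, Rigidity and convexity of hypersurfaces in spheres, *J. Differential Geom.* 4 (1970), 133–144.

[EGM] J. M. Espinar, J. A. Gálvez and P. Mira, Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.* 11 (2009), 903–939.

[HW] P.-K. Hung and M.-T. Wang, Inverse mean curvature flows in the hyperbolic 3-space revisited, *Calc. Var. PDE* 54 (2015), 119–126.

[K] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.

[L] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

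[W] Y. Wei, New pinching estimates for inverse curvature flows in space forms, *J. Geom. Anal.* 29 (2019), 1555–1570.

[WWZ] X. Wang, Y. Wei and T. Zhou, Shifted inverse curvature flows in hyperbolic space, *Calc. Var. PDE* 62 (2023); arXiv:2004.08822.

[Y] R. Ye, Global existence and convergence of Yamabe flow, *J. Differential Geom.* 39 (1994), 35–50.
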